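# When is the space of logarithmic morphisms representable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to S$ be a proper, flat, finitely presented, integral family of fine logarithmic schemes or Deligne–Mumford stacks. We give a necessary and sufficient condition on $X/S$ for logarithmic morphisms from $X$ to every target to be representable over ordinary morphisms. The condition always holds over a field, whatever the singularities of $X$. For log smooth families of fs log schemes, and for one-parameter degenerations, it reduces to a condition on the specialization of fundamental groups. Wise's theorem assumes geometrically reduced fibres. We show that this hypothesis is not necessary and, without a further assumption such as log flatness, not sufficient.

## 1. Introduction

All log structures are fine and defined on the étale site. As in [W], fibre products are taken in the fine category. A log algebraic space or stack is an algebraic space or stack with a log structure. The object underlying $X$ is written $\underline X$.

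A **family** is an integral morphism $\pi:X\to S$, where $S$ is a log scheme and $\underline X$ is a Deligne–Mumford stack that is proper, flat and of finite presentation over $\underline S$. Integrality gives $\underline{X_T}=\underline X\times_{\underline S}\underline T$. Hence, for any log stack $Y$ over $S$, there is a forgetful morphism
$$\operatorname{Hom}_S(X,Y)\longrightarrow \operatorname{Hom}_S(\underline X,\underline Y)\tag{1}$$
of stacks on log schemes over $S$. Its representability is tested on log schemes, so nothing is lost by taking $S$ to be one.

### Previous results

For log curves and various classes of targets, representability is due to Chen [Ch], Abramovich–Chen [AC] and Gross–Siebert [GS]. For log points it is due to Abramovich–Chen–Gillam–Marcus [ACGM].

The most general statement I know is Wise's [W, Theorem 1.1]. It asserts that (1) is representable by log algebraic spaces whenever $\underline X$ is an algebraic space with geometrically reduced fibres over $\underline S$. Wise raises the question of which hypotheses are essential [W, §1.2]. Outside his hypotheses, the results I know concern particular sources, such as jets [Du, He] and twisted curves [CJRS].

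### The criterion

In this paper a **trait** is the spectrum of a valuation ring with algebraically closed fraction field. We write $t$ for its closed point and $\eta$ for its generic point. Traits are strictly henselian, realize all specializations, and lift along finite surjections. A **log trait** $\Delta$ is a trait with a log structure.

For a log trait $\Delta\to S$, let $\mathfrak p\subset\overline M_{\Delta,t}=\Gamma(\Delta,\overline M_\Delta)$ consist of the elements that map to the zero function on $\Delta$. Let $\mathfrak P\subset \overline M_{X_\Delta}$ be the ideal generated by $\mathfrak p$.

An ideal $I\subset\overline M_{X_\Delta}$ is **coherent** if it is locally generated by finitely many sections; it may be empty. The corresponding functions cut out a closed substack $V(I)$. A **monomial cover** of $X_\Delta$ is a finite morphism $\nu:Z\to\underline{X_\Delta}$ with an ideal $I\subset\nu^{-1}\overline M_{X_\Delta}$ such that, étale locally on $X_\Delta$,
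$$(Z,I)=\coprod_{j=1}^r\bigl(V(I_j),\,I_j|_{V(I_j)}\bigr)$$
for coherent ideals $I_j$. We do not require $\nu$ to be surjective.

Let $Z^\circ\subset Z$ be the open locus where $I\subset\mathfrak P$. Since $\mathfrak P$ maps to zero in the structure sheaf, $Z^\circ$ is étale over $\underline{X_\Delta}$. Our condition is:

> $(\ast)$ For every log trait $\Delta\to S$ and every monomial cover $Z$ of $X_\Delta$, every section of $Z^\circ$ over $X_\eta$ extends to a section of $Z^\circ$ over $X_\Delta$.

Such an extension is unique, because $Z^\circ$ is separated and étale over $X_\Delta$ and $X_\eta$ is dense.

**Theorem A.** *For a family $X\to S$, the following are equivalent.*

1. *For every log stack $Y$ over $S$, the morphism (1) is representable by log algebraic spaces locally of finite presentation.*
2. *The morphism (1) is representable by log algebraic stacks for the single target $Y=S\times\mathcal Log$, where $\mathcal Log$ is Olsson's stack of log structures.*
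3. *Condition $(\ast)$ holds.*

### Explicit forms of the criterion

Finite étale covers are the monomial covers with $I=\varnothing$. Thus $(\ast)$ implies:

> $(\pi_1)$ For every trait $\underline\Delta\to\underline S$, every section over $\underline X_\eta$ of a finite étale cover of $\underline X_\Delta$ extends over $\underline X_\Delta$.

Equivalently, connected finite étale covers of $\underline X_\Delta$ have connected generic fibres. In terms of the specialization maps of [SGA1, X], this says that specialization between geometric fibres is bijective on $\pi_0$ and surjective on $\pi_1$.

**Theorem B.** *Let $\pi:X\to S$ be a family.*

1. *If $\underline S$ is noetherian, then $(\ast)$ holds over a dense open subscheme of $S$. In particular, it always holds if $\underline S$ is Artinian.*
2. *If the geometric fibres are reduced, then $(\pi_1)$ holds. If moreover $\pi$ is log flat, then $(\ast)$ holds.*
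3. *Conditions $(\ast)$ and $(\pi_1)$ are equivalent in each of these cases:*
   - *(a) $\overline M_S$ is zero at every non-closed point of $S$;*
   - *(b) $\pi$ is strict;*
   - *(c) $\pi$ is log smooth, and $X$ and $S$ are fs.*
4. *In case (c), $(\ast)$ holds if each connected component of each geometric fibre has at least one generically reduced irreducible component.*

By part 1 and noetherian induction, every noetherian base has a finite stratification, independent of $Y$, over whose strata (1) is representable.

**Corollary C.** *Let $X\to S$ be a family in which $\underline S$ is a Dedekind scheme over $\mathbb Q$, $M_S$ is generically trivial, and $\underline X$ is a regular scheme. Then (1) is representable for all $Y$ if and only if, in each connected component of each geometric fibre, the multiplicities of the irreducible components have greatest common divisor $1$.*

For example, representability holds for elliptic degenerations of types $I_n^*$, $II^*$, $III^*$ and $IV^*$, whose special fibres are non-reduced. It fails for multiple fibres.

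**Relation to Wise's theorem.** Section 6 gives a counterexample to [W, Theorem 1.1] as stated, in which $\underline\pi$ is the identity of $\mathbb A^1$. Theorem A covers every family for which the conclusion of that theorem is true. The applications in [W] to log curves and log points are unaffected, by parts 2 and 3(a) of Theorem B.

We use the idea of minimal log structures from [Ch, GS, Gi, W]. Wise's left adjoint to pullback is replaced by a valuative criterion, Proposition 3.5.

## 2. Preliminaries

Monoids are written additively, and we often omit inverse images of sheaves. A homomorphism of sharp monoids is *local* if only $0$ maps to $0$. We write $\mathbb A_P=\operatorname{Spec}\mathbb Z[P]$.

### Primitive elements

Let $P\to Q$ be an integral local homomorphism of sharp fine monoids. Integrality means the following [Ka, 4.1]. Whenever $p+q=p'+q'$ with $p,p'\in P$ and $q,q'\in Q$, there are $c,c'\in P$ and $d\in Q$ with
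$$q=c+d,\qquad q'=c'+d,\qquad p+c=p'+c'.$$

Call $b\in Q$ **primitive** if $b\notin (P\smallsetminus 0)+Q$. Since $Q$ is sharp and fine, every element has the form $p+b$ with $b$ primitive. Integrality makes this expression unique.

This decomposition is preserved by pushout. So for $T\to S$ and a geometric point $x$ of $X_T$ over $t$,
$$\overline M_{X_T,x}=\coprod_{b\in \overline M_{X,x}\text{ primitive}}(\overline M_{T,t}+b).\tag{2}$$
In particular, base change does not alter the primitive elements. There is an exact sequence
$$0\to\overline M_T^{gp}\to\overline M_{X_T}^{gp}\to\overline M_X^{gp}/\overline M_S^{gp}\to0,\tag{3}$$
and distinct primitive elements have distinct images in its last term. Therefore, for $a\in\overline M_{T,t}^{gp}$ and $b$ primitive,
$$a+b\in\overline M_{X_T,x}\iff a\in\overline M_{T,t}.\tag{4}$$

### Two standard facts on log structures

**Lemma 2.1.** *Given morphisms of log structures $M\to M''\leftarrow M'$, lifts $M\to M'$ correspond bijectively to lifts $\overline M\to\overline M'$. The étale sheaf of lifts commutes with arbitrary pullback.*

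*Proof.* The first statement holds because $M'=M''\times_{\overline M''}\overline M'$.

For the second, take a local chart $R\to M$. The maps $\overline M'_x\to\overline M''_x$ are local, so every lift $R\to\overline M'$ of $R\to\overline M''$ factors uniquely through $\overline M$. As $R$ is finitely presented, the sheaf of such lifts is a finite limit of copies of $\overline M'$, $\overline M''$ and the final sheaf. ∎

**Lemma 2.2.** *Let $M''$ be a log structure and $\mathcal Q\to\overline M''$ a homomorphism of sheaves of monoids. Suppose that locally there are a fine monoid $R$ and a map $R\to\mathcal Q$ inducing $R/R_x\cong\mathcal Q_x$ for all $x$, where $R_x$ is the face mapping to $0$ in $\overline M''_x$. Then $M''\times_{\overline M''}\mathcal Q$ is a fine log structure with characteristic sheaf $\mathcal Q$.*

*In particular, any homomorphism from a fine monoid $R$ to $\Gamma(\overline M'')$ defines a log structure over $M''$ with characteristic monoids $R/R_x$.*

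*Proof.* Only the existence of charts needs checking. Choose a surjection $\mathbb Z^r\to R^{gp}$, and locally lift $\mathbb Z^r\to(\overline M'')^{gp}$ to $(M'')^{gp}$. The preimage of $R$ in $\mathbb Z^r$ is a chart. ∎

### Base change and approximation

We use proper base change in the following form [SGA4, XII]. For a proper, finitely presented space over a henselian local ring, restriction to the closed fibre is bijective on sections of any étale sheaf of sets. It is also an equivalence on finite étale covers. For Deligne–Mumford stacks this follows from the case of schemes, by descent along a finite surjection from a scheme [Ry, Theorem B].

Fine log structures and their morphisms are of finite presentation, and integrality can be read on charts. So a family, with finitely many further log structures and morphisms, descends locally on the base to a noetherian scheme.

### The basic functor

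For $S'\to S$ and a log structure $M$ on $\underline{X_{S'}}$, define a functor on log schemes over $S'$ by
$$H_M(T)=\operatorname{Hom}(M|_{X_T},M_{X_T}).$$

The fibre of (1) over $f:\underline{X_{S'}}\to\underline Y$ is $H_{f^*M_Y}\times_{H_{M_0}}S'$, where $M_0$ is the pullback of $M_S$. Conversely, each $H_M$ is a fibre of (1) for $Y=S\times\mathcal Log$. Log algebraic spaces locally of finite presentation are closed under fibre products. So it suffices to decide when all the functors $H_M$ are representable.

## 3. A valuative criterion for representability

In this section we rename $S'$ as $S$, fix $M$, and write $H=H_M$.

Let $\mathcal E$ be the stack, over schemes, of pairs consisting of a log scheme $T\to S$ and an element $h\in H(T)$, with strict morphisms. The following lemma is essentially [GS, Proposition 2.9] and [W, §2].

**Lemma 3.1.** *The stack $\mathcal E$ is algebraic and locally of finite presentation over $\underline S$.*

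*Proof.* The stack $\mathcal Log_S$ has these properties [Ol, Theorem 1.1]. The fibre of $\mathcal E\to\mathcal Log_S$ over $T$ is the Weil restriction, along $\underline{X_T}\to\underline T$, of the functor $G$ of morphisms $M\to M_{X_T}$. By approximation we may assume $\underline T$ is noetherian.

Let $U\to \underline{X_T}$ be étale, with a chart $R\to M|_U$. The functor of sections of pullbacks of $M_{X_T}|_U$ is a $\mathbb G_m$-torsor over the espace étalé of $\overline M_{X_T}|_U$. Hence it is an algebraic space locally of finite presentation, and it is quasi-separated because $U$ is locally noetherian. A finite presentation of $R$ expresses $G|_U$ as a finite limit of copies of this space, $U$ and $\mathbb A^1_U$.

So $G\to\underline{X_T}$ is representable, quasi-separated and locally of finite presentation. The Weil restriction of such a morphism along a proper, flat, finitely presented Deligne–Mumford stack is algebraic and locally of finite presentation [HR, Theorem 1.3]. ∎

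A **model** of $h\in H(T)$ consists of a factorization $M_S|_T\to M'\to M_T$ and an element $h'\in H(\underline T,M')$ inducing $h$. A morphism $(M_1,h_1)\to(M_2,h_2)$ of models is a map $M_1\to M_2$, under $M_S$ and over $M_T$, that carries $h_1$ to $h_2$. The model $(M_T,h)$ is final.

We say $h$ is **minimal** at a geometric point $t$ if the final model of $h|_t$ is also initial.

Suppose $\underline T$ is a geometric point, and put $P=\overline M_{S,t}$ and $L=\overline M_{T,t}$. By Lemmas 2.1 and 2.2, a model amounts to local homomorphisms $P\to N\to L$ of sharp fine monoids factoring $P\to L$, together with a lift
$$\psi:\overline M\to N\oplus_P\overline M_X$$
of $\overline h$.

**Lemma 3.2.** *Over a geometric point, $h$ has an initial model, and this model is minimal. If $h$ is minimal, then $L$ is generated by $P$ and by elements $a$ satisfying $\overline h(m)=a+b$ for some germs $m\in\overline M_x$ and $b\in\overline M_{X,x}$.*

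*Proof.* By (2) and quasi-compactness, we can choose connected affine schemes $U_1,\dots,U_r$ étale over $\underline{X_T}$, and elements
$$m_i\in\Gamma(U_i,\overline M),\qquad a_i\in L,\qquad b_i\in\Gamma(U_i,\overline M_X),$$
such that:

- the germs of the $m_i$ generate every stalk of $\overline M$;
- $\overline h(m_i)=a_i+b_i$;
- $b_i$ is primitive at some point of $U_i$.

Let $\mathcal F$ be the free abelian sheaf on $\coprod U_i$. Define maps $m,b,e$ from $\mathcal F$ to $\overline M^{gp}$, $\overline M_X^{gp}$, $\mathbb Z^r$ by sending the $i$-th generator to $m_i$, $b_i$ and the basis vector $e_i$ respectively. Put $\mathcal K=\ker m$. By (3), $b$ maps $\mathcal K$ into the constant sheaf $P^{gp}$.

Let $\Lambda\subset P^{gp}\oplus\mathbb Z^r$ be the subgroup generated by the images under $(b,e)$ of all stalks of $\mathcal K$, and by the $e_i$ with $a_i=0$. Set
$$Q=\operatorname{image}\bigl(P\oplus\mathbb N^r\to(P^{gp}\oplus\mathbb Z^r)/\Lambda\bigr).\tag{5}$$

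Fix $P\to N\to L$, and let $\psi$ be a lift. By (3) and connectedness of $U_i$, the section $n_i=\psi(m_i)-b_i$ is a constant in $N^{gp}$. It lies in $N$ by (4), and it maps to $a_i$. If $a_i=0$, then $n_i=0$ by locality.

Conversely, elements $n_i\in N$ over the $a_i$ define a lift exactly when the map $\mathcal F\to (N\oplus_P\overline M_X)^{gp}$ given by the sections $n_i+b_i$ kills $\mathcal K$. Thus lifts correspond, naturally in $N$, to homomorphisms $Q\to N$ under $P$ and over $L$. Here $Q\to L$ is given by $e_i\mapsto a_i$.

Each nonzero generator of $Q$ has nonzero image in the sharp monoid $L$. So $Q\to L$ is local and $Q$ is sharp. Hence $Q$ defines an initial model. The models of this model form the slice category over it, so it is minimal. The last assertion follows from (5). ∎

The presentation (5) is unchanged by extension of the algebraically closed field. Thus minimality defines a subset $T^{\min}\subset T$, compatible with strict base change.

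**Lemma 3.3.** *The subset $T^{\min}$ is locally constructible.*

*Proof.* By approximation and noetherian induction, assume $\underline T$ is noetherian and integral. We must show that minimality is constant on a nonempty open subset. By Chevalley's theorem, we may replace $\underline T$ by any integral scheme that is dominant and of finite type over it.

We may therefore assume that $\overline M_S|_T$ and $\overline M_T$ are constant, and that data $(U_i,m_i,a_i,b_i)$ chosen over the geometric generic point $\xi$ extend over $T$. After shrinking, they have the required properties on every geometric fibre. For connectedness this is [EGA IV, 9.7.7]. For generation and primitivity it follows from constructibility and Chevalley's theorem.

The group $\Lambda_\xi$ is finitely generated. The sections of $\mathcal K$ giving its generators extend to étale neighbourhoods which, after shrinking, meet every fibre. Hence $\Lambda_\xi\subset\Lambda_t$ for all $t$.

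Conversely, every nonempty scheme étale over $\underline{X_T}$ meets the generic fibre, by flatness. Since $(b,e)$ maps $\mathcal K$ to a constant sheaf, $\Lambda_t\subset\Lambda_\xi$. So the homomorphism $Q\to L$ is independent of $t$. ∎

**Lemma 3.4.** *Morphisms between two models of $h\in H(T)$ form an étale sheaf on $T$. Its stalk at $t$ is the set of morphisms between their restrictions to $t$. Every model of $h|_t$ extends to an étale neighbourhood of $t$.*

*Proof.* By Lemma 2.1, a morphism at $t$ extends to a unique germ $M_1\to M_2$ over $M_T$ and under $M_S$. This gives two lifts of $h$ to the log structure of $X\times_S(\underline T,M_2)$ that agree on $X_t$. By Lemma 2.1 and properness, they agree over a neighbourhood of $t$.

Given a model $(N,\psi)$ at $t$, extend $N\to\overline M_{T,t}$ to a neighbourhood and apply Lemma 2.2. By Lemma 2.1, the map from $M_S$ extends. By Lemma 2.1 and proper base change, so does $\psi$. ∎

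For a log trait $\Delta$, put $L=\overline M_{\Delta,t}$ and $F=L\smallsetminus\mathfrak p$. Then $F$ is a face and $\overline M_{\Delta,\eta}=L/F$.

A **pinching** is a morphism of log traits $\Delta\to\Delta'$ over $S$ that is the identity on underlying schemes and satisfies
$$N=Q\times_{L/F}L,\qquad\text{where } N=\overline M_{\Delta',t},\quad Q=\overline M_{\Delta',\eta}.\tag{6}$$
We write $\eta'$ for the generic point of $\Delta'$ with its log structure.

Every factorization $\overline M_{S,\eta}\to Q\to L/F$ by local homomorphisms of sharp fine monoids defines a pinching. Indeed, the monoid $N$ in (6) is fine, being a fibre product of fine monoids. It is sharp, and $N\to L$ is local. The preimage of $F$ is $0\times F\cong F$, and $N/F=Q$. Now apply Lemmas 2.2 and 2.1.

**Proposition 3.5.** *The following are equivalent.*

1. *$H$ is representable by a log algebraic space locally of finite presentation over $S$.*
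2. *$H$ is representable by a log algebraic stack.*
3. *For every pinching, the map $H(\Delta')\to H(\Delta)\times_{H(\eta)}H(\eta')$ is surjective.*

*Proof.* The implication $1\Rightarrow2$ is trivial.

**$2\Rightarrow3$.** Let $\mathcal H$ represent $H$, and take compatible maps $h:\Delta\to\mathcal H$ and $\eta'\to\mathcal H$. They give compatible homomorphisms from $(h^{-1}\overline M_{\mathcal H})_t$ to $L$ and to $Q$, hence a homomorphism to $N$. Since $\Delta$ is strictly henselian, Lemma 2.1 turns this into a lift $h^*M_{\mathcal H}\to M_{\Delta'}$. By the same lemma, the lift is compatible with $M_S$ and with the given map on $\eta'$.

**$3\Rightarrow1$.** We first show that minimality is stable under generization. Let $h\in H(\Delta)$ be minimal at $t$. Take the initial model of $h|_\eta$ and form the corresponding pinching. By condition 3, this model extends to a model $(M_{\Delta'},h')$ of $h$.

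Minimality gives a morphism $(M_\Delta,h)\to(M_{\Delta'},h')$ at $t$. It extends over $\Delta$ by Lemma 3.4. At $\eta$, the final model therefore maps to the initial one, so the two are isomorphic. Hence $h$ is minimal at $\eta$.

Together with Lemma 3.3, this shows that $T^{\min}$ is always open. The objects that are minimal everywhere thus form an open substack $\mathcal H\subset\mathcal E$. Give it the tautological log structure. The fibre of $\mathcal H\to H$ over $h\in H(T)$ is the groupoid of models of $h$ that are minimal everywhere.

Such models exist étale locally: extend the initial model at a point by Lemma 3.4, and use openness. Over a geometric point, a minimal model is isomorphic to the initial model, since the latter is also initial in the slice category over it. So Lemma 3.4 gives a unique morphism between any two models that are minimal everywhere. The local models therefore glue, uniquely up to unique isomorphism. Hence $\mathcal H$ represents $H$, and it is locally of finite presentation by Lemma 3.1.

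It remains to show that $\underline{\mathcal H}$ has trivial automorphism groups. Let $h\in H(T)$ be minimal everywhere, and let $\theta$ be an automorphism of $M_T$ under $M_S$ that fixes $h$. Lift a relation $\overline h(m)=a+b$ from Lemma 3.2 to
$$h(\tilde m)=\tilde a+\tilde b+u,$$
with $\tilde a\in M_{T,t}$, $\tilde b\in M_{X,x}$ and $u$ a unit. The induced automorphism of $M_{X_T}$ fixes $h(\tilde m)$, $\tilde b$ and $u$. So it fixes the image of $\tilde a$.

The map $M_{T,t}\to M_{X_T,x}$ is injective on characteristic monoids by (3), and on units by flatness. It is therefore injective, and $\theta(\tilde a)=\tilde a$. These elements generate $M_{T,t}$ together with $M_S$ and the units. Hence $\theta$ is the identity. ∎

## 4. Proof of Theorem A

Condition $(\ast)$ is preserved by base change. By Section 2 and Proposition 3.5, it suffices to show that $(\ast)$ holds if and only if every $H_M$ satisfies condition 3 of that proposition.

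For a pinching $\Delta\to\Delta'$, keep the notation of (6) and put
$$W=\underline{X_\Delta},\qquad \mathcal L=\overline M_{X_\Delta},\qquad\mathcal N=\overline M_{X_{\Delta'}}.$$
By flatness, the generic fibre is dense in every scheme étale over $W$.

By Lemma 2.1, condition 3 is the following extension property.

> **(E)** Let $\phi:\overline M\to\mathcal L$ come from an element of $H_M(\Delta)$. Every lift $\psi_\eta:\overline M|_{W_\eta}\to\mathcal N|_{W_\eta}$ of $\phi$ extends to a lift $\psi:\overline M\to\mathcal N$ on $W$.

### 4.1. Condition $(\ast)$ implies (E)

At a point $v\in\Delta$, the map $\overline M_{\Delta'}\to\overline M_\Delta$ is $N/F_v\to L/F_v$ for some face $F_v\subset F$. This has two consequences.

First, by (3), the kernel and cokernel of $\mathcal N^{gp}\to\mathcal L^{gp}$ are constant sheaves. Their values $A$ and $B$ are the kernel and cokernel of $N^{gp}\to L^{gp}$.

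Second, every germ $q\in\mathcal L_x\smallsetminus\mathfrak P_x$ has a unique preimage $q^\natural\in\mathcal N_x$. Indeed, $q=f+b$ with $f\in F/F_v$ and $b$ primitive, and $f$ has a unique preimage in $N/F_v$.

Now let $\phi$ and $\psi_\eta$ be given. The composite $\overline M^{gp}\to\mathcal L^{gp}\to B$ vanishes on $W_\eta$, hence everywhere. So the values of $\phi$ lift locally to $\mathcal N^{gp}$.

**Step 1: extension modulo $n$.** Fix $n\ge1$ and put $\mathcal G=\mathcal N^{gp}/nA$. We construct a monomial cover parametrizing lifts of $\phi$ to $\mathcal G$.

Let $U\to W$ be étale, with a chart $R\to M|_U$. The homomorphisms $\chi:R^{gp}\to\mathcal G$ lifting $\phi$ form a finite locally constant sheaf on $U$. Indeed, lifts of a finite set of generators form a torsor under a power of $A/nA$, and each relation imposes an open and closed condition.

For such a $\chi$, let $I_{\chi,x}\subset\mathcal L_x$ be the ideal generated by $\mathfrak P_x$ and by
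$$\{\phi(m)_x\;:\;m\in R,\ \ \phi(m)_x\notin\mathfrak P_x,\ \ \chi(m)_x\ne\phi(m)_x^\natural\text{ in }\mathcal G_x\}.\tag{7}$$

*These are the stalks of a coherent ideal $I_\chi$.* If $q+q'\notin\mathfrak P_x$, then $q,q'\notin\mathfrak P_x$ and $(q+q')^\natural=q^\natural+q'^\natural$. So in (7) it suffices to use a finite set of generators $m_i$ of $R$.

Fix $x$. If $\phi(m_i)_x\in\mathfrak P_x$, the same holds nearby, and we may discard $m_i$. Otherwise, extend $\phi(m_i)_x^\natural$ to a section $q_i$ of $\mathcal N$ lifting $\phi(m_i)$. Then $d_i=\chi(m_i)-q_i\in A/nA$ is constant near $x$. On a neighbourhood of $x$, the ideal $I_\chi$ is generated by $\mathfrak P$ and the $\phi(m_i)$ with $d_i\neq0$.

*A point $x$ lies in $V(I_\chi)$ if and only if $\chi_x$ factors through $\overline M_x^{gp}$.* Indeed, $x\notin V(I_\chi)$ means that $0\in I_{\chi,x}$. Since $\mathcal L_x$ is sharp and $0\notin\mathfrak P_x$, this means that some $m\in R$ has $\phi(m)_x=0$ and $\chi(m)_x\ne0$. But the elements $m\in R$ with $\phi(m)_x=0$ generate the kernel of $R^{gp}\to\overline M_x^{gp}$.

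For a $W$-scheme $U'$, let $Z(U')$ be the set of lifts $\chi:\overline M^{gp}|_{U'}\to\mathcal G|_{U'}$ of $\phi$ for which $I_\chi$ maps to zero in $\mathcal O_{U'}$. Here $I_\chi$ is defined by (7) with $\overline M_x$ in place of $R$, so no chart is involved.

If the lifts of $R^{gp}$ form a constant sheaf $\{\chi_1,\dots,\chi_r\}$ on $U$, the two claims above show that
$$Z|_U=\coprod_jV(I_{\chi_j}).$$
Thus $Z$, with the ideal of its universal lift, is a monomial cover.

The map $\psi_\eta$ takes values in $\mathcal N$. So $\psi_\eta(m)=\phi(m)^\natural$ whenever $\phi(m)\notin\mathfrak P$, and the ideal of $\psi_\eta$ is $\mathfrak P$. Hence $\psi_\eta$ defines a section of $Z^\circ$ over $W_\eta$. By $(\ast)$, its reduction modulo $nA$ extends to a lift $\overline M^{gp}\to\mathcal N^{gp}/nA$ on $W$.

**Step 2: extension on groups.** Let $m$ be a section of $\overline M^{gp}$ on an affine $U$ étale over $W$. Shrinking $U$, choose $q\in\mathcal N^{gp}(U)$ lifting $\phi(m)$. Then $d=\psi_\eta(m)-q$ is a locally constant function $U_\eta\to A$, and it takes finitely many values.

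As $A$ is finitely generated, these values are distinct modulo $nA$ for some $n$. By Step 1, $d$ modulo $nA$ extends to a locally constant function on $U$. By density, the extension takes no new values. So $d$ itself extends, uniquely.

By uniqueness, these extensions glue and are additive. We obtain a lift $\psi:\overline M^{gp}\to\mathcal N^{gp}$ of $\phi$ extending $\psi_\eta$.

**Step 3: $\psi(\overline M)\subset\mathcal N$.** This is an open condition on $W$. By properness it suffices to check it at a geometric point $x$ of the closed fibre.

Let $m\in\overline M_x$, and write $\phi(m)=a+b$ with $a\in L$ and $b$ primitive. By (3), $\psi(m)=a'+b$ for some $a'\in N^{gp}$ over $a$. By (6), it suffices to show that the image $a'_\eta\in Q^{gp}$ lies in $Q$. Suppose it does not.

Consider the sheaf of ideals
$$J=\{q\in\mathcal N\;:\;a'+q\in\psi(\overline M)+\mathcal N\}.$$
We check that it is coherent. Take a local chart $C\to\mathcal N$. Lift $a'$ to $c_0\in C^{gp}$, and lift the images under $\psi$ of local generators of $\overline M$ to $c_1,\dots,c_s\in C^{gp}$. The ideal
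$$J_C=\{q\in C\;:\;c_0+q\in \mathbb Nc_1+\dots+\mathbb Nc_s+C\}$$
is finitely generated. If the germ of $q\in C$ lies in $J_y$, then $q+f\in J_C$ for some $f\in C$ with zero germ at $y$. So $J_C$ generates $J$.

By (4) and our supposition, $J$ contains no primitive germ on $W_\eta$. Hence $J\subset\mathfrak P'$ on $W_\eta$, where $\mathfrak P'$ is the ideal attached to $\Delta'$. Apply $(\ast)$ to $\Delta'$ and the monomial cover $(V(J),J)$. It gives $J\subset\mathfrak P'$ on all of $W$. But $J_x$ contains the primitive element $b$, a contradiction. This proves (E).

### 4.2. Property (E) implies $(\ast)$

Let $(\nu:Z\to W,I)$ be a monomial cover of $X_\Delta$, and let $\sigma:W_\eta\to Z^\circ$ be a section.

Add to $M_\Delta$ a summand $\mathbb N$ whose generator maps to zero. Replace $I$ by the ideal generated by $I$ and the new $\mathfrak P$. Neither $Z$ nor $Z^\circ$ changes. We may therefore assume that $\mathfrak p\ne\varnothing$ and that the local ideals $I_j$ are nonempty. We work over the base $S'=\Delta$.

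**The log structure $M$.** Let $\mathcal Q\subset\mathcal L\times\nu_*\mathbb N$ be the subsheaf whose stalk at $x$ is generated by $\mathcal L_x\times0$ and the elements $(q,e_z)$. Here $z$ runs over the geometric points of $Z$ above $x$, $e_z$ is the corresponding basis vector, and $q\in I_z$.

We check that Lemma 2.2 applies to the projection $\mathcal Q\to\mathcal L$. Locally, write $Z=\coprod_{j=1}^r V(I_j)$, and choose a chart $C\to\mathcal L$ with nonempty ideals $K_j\subset C$ generating the $I_j$. Let $R\subset C\times\mathbb N^r$ be generated by $C\times0$ and the sets $K_j\times\{e_j\}$. Then $R$ is fine, it surjects onto each $\mathcal Q_x$, and $R^{gp}=C^{gp}\oplus\mathbb Z^r$.

Let $C_x$ and $R_x$ be the faces mapping to $0$ in $\mathcal L_x$. The ideal $K_j$ meets $C_x$ exactly when $x\notin V(I_j)$. Hence
$$R_x^{gp}=C_x^{gp}\oplus\bigoplus_{j\,:\,x\notin V(I_j)}\mathbb Ze_j .$$
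This is exactly the kernel of $R^{gp}\to\mathcal L_x^{gp}\oplus(\nu_*\mathbb Z)_x$. So $\mathcal Q_x=R/R_x$.

We obtain a log structure $M$ with $\overline M=\mathcal Q$ and $\overline M^{gp}=\mathcal L^{gp}\oplus\nu_*\mathbb Z$. It comes with an element of $H_M(\Delta)$ for which $\phi$ is the first projection.

**The pinching.** Let $Q\subset(L/F)\times\mathbb N$ be the fine monoid generated by $(L/F)\times0$ and the pairs $(l,1)$ with $l\ne0$. The factorization
$$L/F\xrightarrow{\,l\mapsto(l,0)\,}Q\xrightarrow{\ \mathrm{pr}_1\ } L/F$$
defines a pinching over $\Delta$. For this pinching $\mathcal N\subset\mathcal L\times\mathbb N$, and (2) gives
$$(q,1)\in\mathcal N_x\iff q\in\mathfrak P_x.\tag{8}$$

On $W_\eta$, define $\psi_\eta(q,n)=(q,\sigma^*n)$. Since $\sigma$ lands in $Z^\circ$, (8) shows that $\psi_\eta$ maps $\overline M$ into $\mathcal N$. By (E), it extends to a lift $\psi=(\phi,\delta)$, where $\delta:\overline M^{gp}\to\mathbb Z$. By density, $\delta$ vanishes on $\mathcal L^{gp}$.

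Work on an étale $U\to W$ over which $Z=\coprod V(I_j)$. The locally constant function $\delta(e_j)$ restricts on $U_\eta$ to the indicator function of $\sigma^{-1}V(I_j)$. By density, the open and closed sets $U_j=\{\delta(e_j)=1\}$ partition $U$.

On $U_j$, for $q\in I_j$ we have $\psi(q,e_j)=(q,1)\in\mathcal N$. So $I_j\subset\mathfrak P$ on $U_j$, by (8). Hence the sheet $V(I_j)$ gives a section of $Z^\circ$ over $U_j$, and this section extends $\sigma$. These extensions glue by uniqueness. This proves $(\ast)$, and with it Theorem A. ∎

## 5. Proofs of Theorem B and Corollary C

Fix a trait $\underline\Delta\to\underline S$, and put $W=\underline X_\Delta$. For a geometric point $x$ of the closed fibre, let $W_{(x)}$ be the strict henselization. Its generic fibre $\Phi_x$ is the **Milnor fibre** at $x$. It is nonempty by flatness.

Let $F_S\subset\overline M_{S,t}$ be the face that becomes zero at $\eta$. Call $y\in\Phi_x$ **deep** if every element of $\overline M_{X,x}$ that becomes zero in $\overline M_{X,y}$ lies in the face generated by $F_S$.

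A primitive element $b\in\overline M_{X,x}$ stays primitive at a deep point $y$. Otherwise $b+g=p+q$ in $\overline M_{X,x}$, where $p\in\overline M_{S,t}\smallsetminus F_S$ and $g$ becomes zero at $y$. Adding an element to both sides, we may assume $g\in F_S$. Uniqueness in (2) then gives $g\in p+\overline M_{S,t}$. This is impossible, since $F_S$ is a face.

Now give $\underline\Delta$ any log structure over $S$. Let $Z$ be a monomial cover and $\sigma:W_\eta\to Z^\circ$ a section. Over $W_{(x)}$, the cover is a disjoint union of closed subschemes, one for each geometric point $z$ above $x$. Their preimages under $\sigma$ partition $\Phi_x$ into open and closed subsets $\Phi_{x,z}$.

**Lemma 5.1.**

1. *If $\Phi_{x,z}$ contains a deep point, then $z\in Z^\circ$.*
2. *If all $\Phi_x$ are connected, then $(\pi_1)$ holds for this trait. If they also contain deep points, then $(\ast)$ holds for it.*

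*Proof.* Suppose $q\in I_z\smallsetminus\mathfrak P_x$. Then $q=f+b$ with $f\in F$ and $b$ primitive. At a deep point $y\in\Phi_{x,z}$, the germ of $q$ is primitive and lies in $I_{\sigma(y)}$. This contradicts $\sigma(y)\in Z^\circ$ and proves part 1.

In either case of part 2, $\Phi_x=\Phi_{x,z}$ for a single $z$, and $z\in Z^\circ$. The local section of $Z^\circ$ through $z$ agrees with $\sigma$ on $\Phi_x$, hence on the generic fibre of an étale neighbourhood of $x$. These neighbourhoods cover $W$ by properness, and the extensions glue. ∎

The next two lemmas are étale local on $X$ and do not use properness.

**Lemma 5.2.**

1. *If $W\to\underline\Delta$ has reduced geometric fibres, then $\Phi_x$ is connected.*
2. *If $\pi$ is log flat, then $\Phi_x$ contains a deep point.*

*Proof.* For part 1, an idempotent on $\Phi_x$ comes from $U_\eta$ for some affine étale neighbourhood $U$ of $x$. The functor $\pi_0(U/\underline\Delta)$ of connected components of fibres is an étale algebraic space [Ro, Théorème 2.5.2]; see also [W, §4.1]. Its section through the image of $x$ defines an open neighbourhood of $x$ with connected generic fibre. The idempotent is constant there.

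For part 2, give $\underline\Delta$ the log structure pulled back from $S$. Log flatness means that fppf locally there is a chart $P\to Q$, injective on groups, for which
$$W\to\underline\Delta\times_{\mathbb A_P}\mathbb A_Q$$
is flat [Ol, §4]. Deep points map to deep points under strict morphisms and extensions of the trait. So we may assume the chart exists on $W$.

Localize the chart so that $P/P^*=\overline M_{S,t}$ and $Q/Q^*=\overline M_{X,x}$. Then $P\to Q$ is integral, because the criterion in Section 2 is insensitive to units.

Let $F'\subset P$ be the preimage of $F_S$, and let $G\subset Q$ be the face it generates. By (2), $G\cap P=F'$. The criterion for integrality therefore passes to $F'\to G$. An injective integral homomorphism induces a flat map of monoid algebras [Ka, 4.1], so $\mathbb A_G\to\mathbb A_{F'}$ is flat.

Regard $\mathbb A_G$ and $\mathbb A_{F'}$ as closed subschemes of $\mathbb A_Q$ and $\mathbb A_P$. The trait maps into $\mathbb A_{F'}$. So the preimage of $\mathbb A_G$ in $W$ is flat over $\underline\Delta$. It contains $x$, and hence a point $y\in\Phi_x$. No element of $Q\smallsetminus G$ is invertible at $y$, so $y$ is deep. ∎

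**Lemma 5.3.** *Suppose $\pi$ is log smooth and $X$, $S$ are fs. Every nonempty open and closed subset $C\subset\Phi_x$ contains a deep point. Its closure contains the closed fibre of $W_{(x)}$.*

*Proof.* Give $\underline\Delta$ the log structure pulled back from $S$, and put $P=\overline M_{S,t}$. On an étale neighbourhood $U$ of $x$, choose an fs chart $P\to Q$ with $Q/Q^*=\overline M_{X,x}$. This homomorphism is integral. Hence, for a suitable $n$, the homomorphism
$$P'=\tfrac1nP\longrightarrow Q'=(Q\oplus_PP')^{sat}$$
is saturated [Og, §I.4.9].

Lift $\underline\Delta\to\mathbb A_P$ to $\mathbb A_{P'}$, obtaining a log trait $\Delta_1$. Let $U'$ be the saturation of $U_{\Delta_1}$. It is finite and surjective over $U$. The morphism $U'\to\Delta_1$ is log smooth and saturated, hence flat with reduced geometric fibres [Ka, 4.5; Ts, Theorem II.4.2]. By Lemma 5.2, its Milnor fibres are connected and contain deep points.

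By surjectivity, some $x'$ above $x$ has a Milnor fibre whose image meets $C$. That image is connected, so it lies in $C$. The map $\overline M_{U,x}\to\overline M_{U',x'}$ is injective, and its image contains all $n$-th multiples. So deep points map to deep points. This proves the first assertion.

Since $\Phi_{x'}$ is dense in $U'_{(x')}$, the closure of $C$ contains the image of $U'_{(x')}$. It remains to show that $(U'_t)_{(x')}\to(U_t)_{(x)}$ is surjective.

The fibre of $\mathbb A_{P'}\to\mathbb A_P$ over $t$ has a single point. Hence $\underline U'_t$ agrees with $\underline U_t\times_{\mathbb A_Q}\mathbb A_{Q'}$ up to nilpotents. As $Q$ is saturated, $Q=Q'\cap Q^{gp}$. So, after any base change, $\mathbb A_{Q'}\to\mathbb A_Q$ is the quotient by the finite diagonalizable group dual to $Q'^{gp}/Q^{gp}$. It is therefore universally open.

Now $(U'_t)_{(x')}$ is a connected component of the finite scheme $U'_t\times_{U_t}(U_t)_{(x)}$ over $(U_t)_{(x)}$. Its image is open and contains the closed point, so it is everything. ∎

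### Proof of Theorem B

**Part 1.** Traits are integral, so we may assume $\underline S$ is integral. Partition $\underline X$ into finitely many locally closed substacks on which $\overline M_X$ is locally constant. After shrinking $S$, all of these are flat over $\underline S$. Then, over any trait, $\Phi_x$ contains a point in the same stratum as $x$. Such a point is deep.

After further shrinking, there is a finite surjection $\underline S'\to\underline S$ such that $(\underline X_{S'})_{\rm red}$ is flat over $\underline S'$ with reduced geometric fibres [EGA IV, 4.6.6 and 9.7.7]. Traits lift to $\underline S'$. So all Milnor fibres are connected, by Lemma 5.2. Now apply Lemma 5.1.

**Part 2.** Combine Lemmas 5.1 and 5.2.

**Parts 3(a) and 3(b).** Assume $(\pi_1)$. If a trait maps to a single point $s\in S$, apply part 1 over $\operatorname{Spec}k(s)$. We may thus assume that $\overline M_{S,\eta}=0$ or that $\pi$ is strict.

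In both cases, $L\to L/F$ extends to a homomorphism $\lambda$ from $\overline M_{X_\Delta}$ to the constant sheaf $L/F$. In the first case, take $\lambda=0$ on $\overline M_X$. By (2), a germ lies in $\mathfrak P$ exactly when its image under $\lambda$ is nonzero.

For a local section, membership in $\mathfrak P$ is therefore an open and closed condition. Hence $Z^\circ$ is open and closed in $Z$, so it is finite étale over $W$. Thus $(\pi_1)$ extends $\sigma$.

**Parts 3(c) and 4.** Let $D\subset Z$ be the closure of $\sigma(W_\eta)$. Since $W_\eta\to Z$ is quasi-compact, a point $z$ above $x$ lies in $D$ exactly when $\Phi_{x,z}\neq\varnothing$. By Lemmas 5.1 and 5.3, $D_t$ lies in $Z^\circ$ and is stable under generization in $Z_t$. As $Z_t$ is noetherian, $D_t$ is open and closed in it.

By proper base change, $D_t$ is the closed fibre of an open and closed substack $Z'\subset Z$. By properness,
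$$D\subset Z'\subset Z^\circ.$$
Thus $\sigma$ is a section of the finite étale cover $Z'\to W$, and $(\pi_1)$ extends it. This proves 3(c).

Under the hypothesis of part 4, each connected component of $W_t$ contains a point $x$ at which $W\to\underline\Delta$ is smooth. There $\Phi_x$ is connected, so $Z'$ has degree one at $x$. Hence $Z'\to W$ has degree one everywhere, and its inverse extends $\sigma$. ∎

### Proof of Corollary C

By Theorem A and part 3(a) of Theorem B, we must decide when $(\pi_1)$ holds. The computation is classical.

Traits with image a single point satisfy the condition. We may therefore assume that $\underline S$ is the spectrum of a strictly henselian discrete valuation ring, with uniformizer $\varpi$, and consider only traits surjecting onto it. The residue field is algebraically closed. By proper base change and invariance under algebraically closed field extensions, $(\pi_1)$ says that every connected finite étale $Z\to\underline X$ has geometrically connected generic fibre.

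Such a $Z$ is regular. So $\Gamma(Z,\mathcal O_Z)$ is a discrete valuation ring, finite and totally ramified over the base, of some degree $e$. The geometric generic fibre of $Z$ has $e$ connected components. Moreover, $e$ divides every multiplicity of the special fibre of $Z$. These are the multiplicities of one connected component of the special fibre of $\underline X$. If their greatest common divisor is $1$, then $e=1$.

Conversely, suppose $d>1$ divides all multiplicities in a connected component of the special fibre. On the corresponding component of $\underline X$, we have $\operatorname{div}(\varpi)=dD$ with $D$ an effective Cartier divisor. The associated $\mu_d$-torsor is finite étale and carries a $d$-th root of $\varpi$. Each of its connected components has $e\ge d$, so $(\pi_1)$ fails. ∎

## 6. Reduced fibres are not sufficient

Let $k$ be a field, and let $\underline X=\underline S=\operatorname{Spec}k[y]$. Give $S$ the chart $\mathbb N\tau$ with $\tau\mapsto0$. Give $X$ the chart $\mathbb Ne_1\oplus\mathbb Ne_2$ with $e_1\mapsto0$ and $e_2\mapsto y$. Define $\pi$ by the identity on schemes and by
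$$\tau\longmapsto e_1+e_2.$$
This is an integral morphism of fs log schemes, and it satisfies every hypothesis of [W, Theorem 1.1].

Condition $(\ast)$ fails. For the monomial cover defined by the ideal $(e_1)$, over a strict trait specializing to $y=0$, the locus $Z^\circ$ is $\{y\neq0\}$. Here is a direct proof of non-representability, independent of the rest of the paper.

**Proposition 6.1.** *Let $Y=S\times\mathbb A^1$, where $\mathbb A^1$ has its toric log structure. Then (1) is not representable by log algebraic stacks.*

*Proof.* The target of (1) is representable. So if (1) were representable, the functor
$$T\longmapsto\operatorname{Hom}_S(X,Y)(T)=\Gamma(X_T,M_{X_T})$$
would be represented by a log algebraic stack $\mathcal H$.

Let $T$ be $\operatorname{Spec}k[y]$ with chart $\mathbb N\tau\oplus\mathbb Na$, both generators mapping to zero. Let $h:T\to\mathcal H$ correspond to the section $a+e_1$, and put $M'=h^*M_{\mathcal H}$. The map $h$ factors through $(\underline T,M')$.

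At $y=0$, the element $a+e_1$ is therefore the sum of an element $ia+j\tau$ in the image of $\overline M'$ and an element of $\mathbb Ne_1\oplus\mathbb Ne_2$. Comparing coefficients in $\mathbb Na\oplus\mathbb Ne_1\oplus\mathbb Ne_2$ gives $i=1$ and $j=0$. Thus $a$ lies in the image of $\overline M'\to\overline M_T$ at $y=0$, and hence on a neighbourhood of that point.

Over $y\neq0$, however, $\pi$ is an isomorphism. There $\mathcal H=Y$, and $a+e_1=a+\tau$ modulo units. So the image of $\overline M'$ is generated by $\tau$ and $a+\tau$. It does not contain $a$, a contradiction. ∎

The element $e_1$ is primitive at $y=0$ but not at nearby points. The local construction in [W, §3] selects generators by means of the decomposition (2), and the example shows that this selection need not commute with generization. For log flat families, the deep points of Lemma 5.2 remove the difficulty.

Wise reports Gabber's view that connectedness of Milnor fibres is the natural hypothesis for his left adjoint [W, §4.1]. For the representability of (1), this hypothesis is not sufficient, by Proposition 6.1. It is not necessary either: Corollary C applies to a degeneration of type $I_0^*$, whose Milnor fibre is disconnected at a general point of the double component.
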